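\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage[all,cmtip]{xy}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\op}{\mathcal}
\newcommand{\C}{\mathsf{C}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Mfld}{\mathsf{Mfld}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
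\numberwithin{equation}{section}

\title{Configuration spaces of products, one stratum at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dwyer, Hess, and Knudsen that expresses the configuration spaces of a product of manifolds as a derived Boardman--Vogt tensor product of right modules. Descent along Weiss covers is replaced by a finite induction using the Yoneda lemma and tubular neighborhoods. The proof covers both the parallelizable and the structured form of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

For manifolds $M$ and $N$, a point of the \emph{configuration space}
\[\Conf_k(M\times N)=\{(z_1,\ldots,z_k)\in(M\times N)^k: z_i\neq z_j\text{ for }i\neq j\}\]
is a pair of $k$-tuples, one in $M$ and one in $N$. Points may collide in either tuple, provided that no two collide in both. Since collisions are exactly what the configuration spaces of the factors leave out, the following question arises.

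\begin{question}
Why should the configuration spaces of $M$ and $N$ determine those of $M\times N$?
\end{question}

\subsection{Operads and products}
The configuration spaces of a parallelized $m$-manifold $M$ form, up to homotopy, a right module $\op C_M$ over the little cubes operad $\op C_m$. The additivity theorem of Dunn \cite{dunn} and Brinkmeier \cite{brinkmeier} states that the canonical map $\iota\colon\op C_m\otimes\op C_n\to\op C_{m+n}$ out of the Boardman--Vogt tensor product is a weak equivalence; see \cite{barata-moerdijk} for a short proof. Dwyer, Hess, and Knudsen extended additivity from Euclidean spaces to manifolds.

\begin{theorem}[{\cite[Theorem 1.1]{dhk}}]\label{thm:intro}
If $M$ and $N$ are parallelized manifolds of dimensions $m$ and $n$, then the product of embeddings induces an isomorphism
\[\op C_M\otimes^{\mathbb L}\op C_N\cong\Ho(\iota^*)(\op C_{M\times N})\]
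in the homotopy category of right $\op C_m\otimes\op C_n$-modules.
\end{theorem}

Their proof first computes both sides on disjoint unions of disks. It then writes the three modules as homotopy colimits over Weiss covers, by way of the hypercover descent theorem of Dugger--Isaksen \cite{dugger-isaksen}, and commutes these colimits past the derived tensor product. In this note, we give a proof that has none of these steps.

\subsection{Strata and the Yoneda lemma}
In arity $k$, the tensor product is a coend. By additivity, it is the derived coend of the two modules against the functor $(U,V)\mapsto\Conf_k(U\times V)$, restricted to unions of cubes. The theorem says that this coend recovers the value of the functor at $(M,N)$.

For the functor $\Conf_i(U)\times\Conf_j(V)$, the corresponding assertion is the Yoneda lemma. If we sort the points of $\Conf_k(U\times V)$ by which coordinates collide, we find finitely many strata, and each has this product form. For example, $\Conf_2(U\times V)$ has the three strata
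\[\Conf_2(U)\times\Conf_2(V),\qquad U\times\Conf_2(V),\qquad\Conf_2(U)\times V.\]
Each stratum is attached to the preceding ones by a natural homotopy pushout along its normal sphere bundle, which is trivial. The derived coend preserves homotopy pushouts, so the theorem follows by induction.

\subsection{Structure groups}
The precise result of \cite[Theorem 5.7]{dhk} concerns manifolds with structure groups $G$ and $H$, and it has additivity of the corresponding \emph{skew little cubes} operads as a hypothesis. We prove this statement as Theorem \ref{thm:main}, with weaker assumptions on the groups. Additivity enters through a single arrow; see Remark \ref{rem:unconditional}.

Sections \ref{sec:reminders}--\ref{sec:proof} prove Theorem \ref{thm:intro}, and they prove the structured theorem for every group to which the argument of \cite{dhk} applies. The statement in \cite{dhk} formally admits some further groups, such as the dilation group made discrete. The supplementary Section \ref{sec:general} is needed only for these.

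\subsection{Future directions}
The argument suggests two questions.
\begin{itemize}
\item \emph{Homology}. How is the finite filtration used here related to the K\"unneth spectral sequence of \cite{hess-knudsen}?
\item \emph{Topological manifolds}. Can the induction be carried out without a smooth structure, using homotopy links in place of sphere bundles?
\end{itemize}

\subsection{Relation to previous work}
The definitions, the comparison map, and the theorem are those of \cite{dhk}, whose proof is the only earlier one known to us. We use none of the results proved there.

The stratification appears in the work of Boavida de Brito--Weiss \cite[\S2]{bw}, who combine it with exit path categories to describe the configuration category of a product. Wiltshire-Gordon \cite{wg} gives a different finite decomposition, in terms of graphical configuration spaces, and Klang--Kupers--Miller \cite{kkm} construct related cell structures on free algebras over the little cubes operads. Blowing up diagonals is a standard device \cite{axelrod-singer}, as is the use of blow-up squares for induction on strata \cite{afr}. The shrinking argument of Lemma \ref{lem:cubes} goes back to May \cite[4.8]{may}. Our contribution is to observe that both the strata and their links are corepresentable up to homotopy, so that the theorem reduces to the Yoneda lemma. For additivity of operads of framed disks, see \cite{szczesny}.

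\section{Operadic and homotopical reminders}\label{sec:reminders}

Spaces are compactly generated and weak Hausdorff. Categories and functors are enriched in spaces, and weak equivalences of functors are defined objectwise.

\subsection{Presheaves and coends}
For a presheaf $W$ and a covariant functor $T$ on a small category $\C$, write
\[\pair WT=\int^{c\in\C}W(c)\times T(c).\]
In each variable, this pairing preserves colimits and products with a fixed space. The Yoneda lemma gives $\pair{\C(-,c)}T=T(c)$ and $\pair W{\C(c,-)}=W(c)$.

We use the projective model structure on presheaves \cite[13.5]{riehl}. Its cofibrant objects are the retracts of presheaves built from cells $D^q\times\C(-,c)$, attached along $S^{q-1}\times\C(-,c)$. All objects are fibrant, so a weak equivalence between cofibrant presheaves is a homotopy equivalence. A product of cells is a cell, so the external product $(X\boxtimes Y)(c,c')=X(c)\times Y(c')$ of cofibrant presheaves is cofibrant.

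\begin{lemma}\label{lem:flat}
If $W$ is cofibrant, then $\pair W-$ preserves weak equivalences.
\end{lemma}
\begin{proof}
Passing to a retract is harmless, so suppose that $W$ is built from cells. Attaching a cell to $W$ changes $\pair WT$ by a pushout along the Hurewicz cofibration $S^{q-1}\times T(c)\to D^q\times T(c)$. The claim follows by induction, using the gluing lemma for weak equivalences at successor stages and compactness of spheres and disks at limit stages.
\end{proof}

\subsection{The tensor product of modules}
For an operad $\op P$, the category $\F(\op P)$ has finite sets as objects and morphism spaces
\[\F(\op P)(K,I)=\coprod_{f\colon K\to I}\ \prod_{i\in I}\op P(f^{-1}(i)).\]
A right $\op P$-module is a presheaf on $\F(\op P)$. In the Boardman--Vogt tensor product $\op P\otimes\op Q$, each $p\in\op P(I)$ interchanges with each $q\in\op Q(J)$, and their common composite is an operation $p\otimes q$ of arity $I\times J$. These operations define a functor $\F(\op P)\times\F(\op Q)\to\F(\op P\otimes\op Q)$ given on objects by $(I,J)\mapsto I\times J$.

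The tensor product of a $\op P$-module $X$ and a $\op Q$-module $Y$ is the left Kan extension of $X\boxtimes Y$ along this functor \cite[\S3.3]{dhk}. Explicitly,
\begin{equation}\label{eq:tensor}
(X\otimes Y)(K)=\pair{X\boxtimes Y}{\F(\op P\otimes\op Q)(K,-\times-)}.
\end{equation}
The derived tensor product $\otimes^{\mathbb L}$ is obtained by applying this formula to cofibrant replacements. It is well defined because the formula preserves homotopy equivalences of modules.

\section{Structured configuration spaces and cubes}

We recall the definitions of \cite[\S4]{dhk} and prove two standard comparisons. Manifolds are smooth and without boundary, and spaces of embeddings carry the weak $C^\infty$ topology. Fix a continuous homomorphism $\rho\colon G\to GL(m)$ whose image contains the positive scalar matrices. The \emph{dilation representations} of \cite{dhk} have this property, because their images contain the group $\Lambda(m)$ of positive diagonal matrices.

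\subsection{Embeddings and configurations}
A \emph{$G$-framing} of an $m$-manifold $U$ is a principal $G$-bundle $\Fr^G_U$ with an identification of $\Fr_U^G\times_GGL(m)$ with the frame bundle $\Fr_U$. A \emph{$G$-framed embedding} is a triple $(f,\tilde f,h)$. Here $f$ is an embedding, $\tilde f$ is a map of principal $G$-bundles over $f$, and $h$ is a homotopy of frame bundle maps over $f$ from $Df$ to the map induced by $\tilde f$. Composing homotopies pointwise gives a category $\Mfld_m^G$, with morphism spaces $\Emb^G$. Cartesian product is a functor $\Mfld_m^G\times\Mfld_n^H\to\Mfld_{m+n}^{G\times H}$.

Give the cube $\Box^m=(-1,1)^m$ its standard $G$-framing. For a finite set $K$, put
\[\op C_U^G(K)=\Emb^G(K\times\Box^m,U),\qquad\Conf_K^G(U)=(\Fr^G_U)^K|_{\Conf_K(U)}.\]
Evaluating $\tilde f$ on the standard $G$-frames at the centers of the cubes gives a map $\ev\colon\op C^G_U(K)\to\Conf_K^G(U)$, natural in $U$. The following fact is due to Andrade \cite{andrade}.

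\begin{lemma}\label{lem:ev}
The map $\ev$ is a weak equivalence.
\end{lemma}
\begin{proof}
Let $Q$ be the space of triples consisting of a frame, a $G$-frame at the same point, and a path of frames at that point from the first to the image of the second. Then $Q\to\Fr_U$ is a fibration and $Q\to\Fr_U^G$ is a homotopy equivalence over $U$. A point of $\op C_U^G(K)$ is an embedding $f$ together with a lift of $Df\colon K\times\Box^m\to\Fr_U$ to $Q$. Thus $\ev$ factors as
\[\op C_U^G(K)\to\Emb(K\times\Box^m,U)\times_{\Fr_U^K}Q^K\to Q^K|_{\Conf_K(U)}\to\Conf_K^G(U).\]
The first map restricts the lift to the centers, and it is a weak equivalence because cubes are contractible. The second is the pullback along a fibration of the classical weak equivalence $\Emb(K\times\Box^m,U)\to\Fr_U^K|_{\Conf_K(U)}$ given by the derivative at the centers. The third is a homotopy equivalence.
\end{proof}

\subsection{Skew cubes and shrinking}
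A \emph{$G$-skew little cube} is a pair $(v,g)\in\Box^m\times G$ such that $x\mapsto v+\rho(g)x$ carries $\Box^m$ into itself. Tuples of skew cubes with disjoint images form an operad $\op C_m^G$, and $\op C_m^{\Lambda(m)}=\op C_m$. A skew cube is a $G$-framed embedding, with $\tilde f$ given by $g$ and with $h$ constant, so there is a functor
\[\F(\op C_m^G)\to\Mfld_m^G,\qquad I\mapsto I\times\Box^m.\]
Precomposition makes $\op C_U^G$ a right $\op C_m^G$-module. This is the module of \cite{dhk}, written there using a $G$-framed diffeomorphism $\Box^m\cong\R^m$. The operad map $\iota\colon\op C_m^G\otimes\op C_n^H\to\op C_{m+n}^{G\times H}$ sends $p\otimes q$ to the family of products of a cube of $p$ with a cube of $q$.

\begin{definition}
A \emph{shrinking path} is a path $\gamma\colon[0,\infty)\to G$ with $\gamma(0)=1$ and $\rho(\gamma(t))=e^{-t}\,\id$.
\end{definition}

The group $\Lambda(m)$ has a shrinking path, and $G\times H$ has one if $G$ and $H$ do. More generally, suppose that $G$ is locally compact Hausdorff and that $\rho$ is open onto its image. Then $\rho$ is a fibration onto its image \cite{sklyarenko}, so a shrinking path exists. This is the setting in which the argument of \cite{dhk} takes place.

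\begin{lemma}\label{lem:cubes}
If $G$ has a shrinking path, then $\F(\op C_m^G)(K,I)\to\op C^G_{I\times\Box^m}(K)$ is a weak equivalence for all $K$ and $I$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:ev}, we may compose with $\ev$. The result is the inclusion
\begin{equation}\label{eq:inclusion}
\F(\op C_m^G)(K,I)\subseteq\Conf_K(I\times\Box^m)\times G^K
\end{equation}
of the tuples $(i_k,v_k,g_k)_{k\in K}$ for which the sets $\{i_k\}\times(v_k+\rho(g_k)\Box^m)$ are disjoint and lie in $I\times\Box^m$. The homotopy $g_k\mapsto g_k\gamma(t)$ preserves this subspace and carries any compact set into it for large $t$. Hence every map of a disk with boundary in the subspace can be deformed, as a map of pairs, into the subspace.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Assembly}
Fix $G\to GL(m)$ and $H\to GL(n)$ as above, a $G$-framed manifold $M$, and an $H$-framed manifold $N$. Choose cofibrant replacements $X\to\op C_M^G$ and $Y\to\op C_N^H$, and put
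\[\C=\F(\op C_m^G)\times\F(\op C_n^H),\qquad\M=\Mfld_m^G\times\Mfld_n^H,\qquad W=X\boxtimes Y.\]
We regard functors on $\M$ as functors on $\C$ by restricting along $d(I,J)=(I\times\Box^m,J\times\Box^n)$. We will need the two families
\[E_{I,J}(U,V)=\op C_U^G(I)\times\op C_V^H(J),\qquad P_K(U,V)=\op C^{G\times H}_{U\times V}(K).\]

\begin{lemma}\label{lem:replace}
The following maps of functors on $\C$ become weak equivalences upon applying $\pair W-$:
\begin{equation}\label{eq:two}
\C((I,J),-)\to E_{I,J},\qquad\F(\op C_{m+n}^{G\times H})(K,-\times-)\to P_K.
\end{equation}
\end{lemma}
\begin{proof}
If $G$ and $H$ have shrinking paths, then both maps are weak equivalences by Lemma \ref{lem:cubes}, and Lemma \ref{lem:flat} applies. The remaining groups are treated in Section \ref{sec:general}.
\end{proof}

For a functor $T\colon\M\to\Top$, the map $W\to\op C_M^G\boxtimes\op C_N^H=\M(d(-),(M,N))$ induces an \emph{assembly map}
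\[\pair WT\to T(M,N).\]

\begin{definition}
The functor $T$ is \emph{good} if its assembly map is a weak equivalence.
\end{definition}

\begin{lemma}\label{lem:good}
\leavevmode
\begin{enumerate}
\item If $T\to T'$ is a weak equivalence, then $T$ is good if and only if $T'$ is good.
\item The double mapping cylinder of a diagram $T_1\leftarrow T_0\to T_2$ of good functors is good.
\item The functor $E_{I,J}\times A$ is good for every space $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (1) follows from Lemma \ref{lem:flat}. Point (2) holds because $\pair W-$ commutes with double mapping cylinders. In (3), the factor $A$ passes through the coend, so we may omit it. By the Yoneda lemma, the composite
\[\pair W{\C((I,J),-)}\to\pair W{E_{I,J}}\to E_{I,J}(M,N)\]
is the weak equivalence $X(I)\times Y(J)\to\op C_M^G(I)\times\op C_N^H(J)$. The first arrow is a weak equivalence by Lemma \ref{lem:replace}, so the second is too.
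\end{proof}

The main theorem follows at once from the next statement, which we prove in Section \ref{sec:strata}.

\begin{proposition}\label{prop:key}
For every finite set $K$, the functor $(U,V)\mapsto\Conf_K^{G\times H}(U\times V)$ is good.
\end{proposition}

\begin{theorem}\label{thm:main}
Let $G\to GL(m)$ and $H\to GL(n)$ be continuous homomorphisms whose images contain the positive scalar matrices. Suppose that $\iota\colon\op C_m^G\otimes\op C_n^H\to\op C_{m+n}^{G\times H}$ is a weak equivalence. Then, for every $G$-framed manifold $M$ and $H$-framed manifold $N$, the product of embeddings induces a natural isomorphism
\[\op C_M^G\otimes^{\mathbb L}\op C_N^H\cong\Ho(\iota^*)(\op C_{M\times N}^{G\times H})\]
in the homotopy category of right $\op C_m^G\otimes\op C_n^H$-modules.
\end{theorem}
\begin{proof}
The product of embeddings gives a module map $\op C_M^G\otimes\op C_N^H\to\iota^*\op C_{M\times N}^{G\times H}$, natural in $M$ and $N$. We must show that its composite with $X\otimes Y\to\op C_M^G\otimes\op C_N^H$ is a weak equivalence. By \eqref{eq:tensor}, this composite is given in arity $K$ by
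\begin{align*}
\pair W{\F(\op C_m^G\otimes\op C_n^H)(K,-\times-)}
&\longrightarrow\pair W{\F(\op C_{m+n}^{G\times H})(K,-\times-)}\\
&\longrightarrow\pair W{P_K}\\
&\longrightarrow P_K(M,N).
\end{align*}
The first arrow is a weak equivalence by the hypothesis on $\iota$ and Lemma \ref{lem:flat}, and the second is one by Lemma \ref{lem:replace}. The third is the assembly map of $P_K$, which is good by Proposition \ref{prop:key} and Lemmas \ref{lem:ev} and \ref{lem:good}(1).
\end{proof}

Theorem \ref{thm:intro} is the case $G=\Lambda(m)$ and $H=\Lambda(n)$, since a parallelization induces a $\Lambda(m)$-framing. In this case, the hypothesis on $\iota$ is the additivity theorem \cite{dunn,brinkmeier,barata-moerdijk}. (If $m$ or $n$ is zero, then $\iota$ is an isomorphism.)

\begin{remark}\label{rem:unconditional}
The source of the second arrow above is $\iota_!(X\otimes Y)(K)$, where $\iota_!$ denotes extension of scalars. Thus $\iota_!(X\otimes Y)\to\op C_{M\times N}^{G\times H}$ is a weak equivalence with no hypothesis on $\iota$.
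\end{remark}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:strata}
A point $(x,y)\in U^K\times V^K$ determines two partitions $\alpha$ and $\beta$ of $K$, whose blocks are the nonempty fibers of $x$ and of $y$. We identify a partition with its set of blocks. The point lies in $\Conf_K(U\times V)$ exactly when $K\to\alpha\times\beta$ is injective. List the pairs with this property as $(\alpha_1,\beta_1),\ldots,(\alpha_r,\beta_r)$, in such a way that $|\alpha_j|+|\beta_j|$ is nonincreasing. The points of type $(\alpha_j,\beta_j)$ form a submanifold
\[Z_j\cong\Conf_{\alpha_j}(U)\times\Conf_{\beta_j}(V)\]
of $U^K\times V^K$. Put $O_j=Z_1\cup\cdots\cup Z_j$. A small perturbation of a point can only refine its partitions, so each $O_j$ is open. Therefore $Z_j$ is a closed submanifold of $O_j$ with complement $O_{j-1}$. Embeddings are injective and so preserve types, which makes all of these spaces functors of $(U,V)\in\M$.

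For a space $O$ over $U^K\times V^K$, let $\widetilde O$ be the pullback to $O$ of the bundle $(\Fr_U^G)^K\times(\Fr_V^H)^K$. Then $\widetilde O_0$ is empty, hence good, and $\widetilde O_r=\Conf_K^{G\times H}(U\times V)$. We assume that $\widetilde O_{j-1}$ is good and show that $\widetilde O_j$ is good, dropping the index from $Z_j$, $\alpha_j$, and $\beta_j$.

\smallskip\noindent\emph{The pushout.}
Let $L\to Z$ be the sphere bundle of rays in the normal bundle of $Z$. Let $B=O_{j-1}\cup L$ be the real oriented blow-up of $O_j$ along $Z$, obtained by passing to polar coordinates in a tubular neighborhood. It is a manifold with boundary $L$ and interior $O_{j-1}$, and $O_j$ is the pushout of $Z\leftarrow L\to B$. Because the boundary has a collar, this is a homotopy pushout and $O_{j-1}\to B$ is a homotopy equivalence.

The blow-up is a continuous functor of $(U,V)$. To see this, take local coordinates $(z,w)$ in which $Z$ is given by $w=0$. An induced embedding then has the form $(z,w)\mapsto(f_1(z,w),f_2(z,w))$, where
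\[f_2(z,w)=\Theta(z,w)w,\qquad\Theta(z,w)=\int_0^1\partial_wf_2(z,tw)\,dt.\]
In polar coordinates $w=Ru$, it sends $(z,R,u)$ to $(f_1,R|\Theta u|,\Theta u/|\Theta u|)$. The vector $\Theta u$ is nonzero for $R>0$ because types are preserved, and for $R=0$ because the normal derivative is invertible. The formula is therefore jointly continuous in the embedding and the point.

Pulling back a fiber bundle preserves weak equivalences and commutes with double mapping cylinders. We obtain a natural weak equivalence $\widetilde O_{j-1}\to\widetilde B$ and a natural homotopy pushout square
\[\xymatrix{\widetilde L\ar[r]\ar[d]&\widetilde B\ar[d]\\ \widetilde Z\ar[r]&\widetilde O_j.}\]
In particular, $\widetilde B$ is good. By Lemma \ref{lem:good}, it remains to show that $\widetilde Z$ and $\widetilde L$ are good.

\smallskip\noindent\emph{The stratum.}
Choose a representative in each block of $\alpha$, and let $K'\subseteq K$ be the set of the remaining elements. Define $K''$ from $\beta$ in the same way, and put $\Gamma=G^{K'}\times H^{K''}$. Two $G$-frames at the same point differ by a unique element of $G$, which is unchanged by bundle maps, and likewise for $H$. Comparing each frame with that of its representative therefore gives a natural homeomorphism
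\[\widetilde Z\cong\Conf_\alpha^G(U)\times\Conf_\beta^H(V)\times\Gamma.\]
Lemma \ref{lem:ev} now provides a natural weak equivalence $E_{\alpha,\beta}\times\Gamma\to\widetilde Z$, so $\widetilde Z$ is good.

\smallskip\noindent\emph{The link.}
At $(x,y)\in Z$, the tangent vectors that fix the representatives form a natural complement to the tangent space of $Z$. The normal space is thus
\[\bigoplus_{k\in K'}T_{x_k}U\oplus\bigoplus_{k\in K''}T_{y_k}V.\]
A point of $E_{\alpha,\beta}(U,V)$ over $(x,y)$ embeds a cube centered at each $x_k$ and at each $y_k$. The derivatives at the centers identify the normal space with $\R^\ell$, where $\ell=m|K'|+n|K''|$. By the chain rule, this identification is natural in $(U,V)$. Hence there is a natural pullback square
\[\xymatrix{E_{\alpha,\beta}\times\Gamma\times S^{\ell-1}\ar[r]\ar[d]&\widetilde L\ar[d]\\ E_{\alpha,\beta}\times\Gamma\ar[r]^-{\sim}&\widetilde Z,}\]
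where $S^{-1}=\varnothing$. The right-hand map is a fiber bundle, so the top map is a weak equivalence, and $\widetilde L$ is good. This completes the induction.\qed

\section{Groups without shrinking paths}\label{sec:general}

Let $m\geq1$, and let $G$ be $\Lambda(m)$ with the discrete topology. Then $G\to GL(m)$ is a dilation representation of a locally compact Hausdorff group, but \eqref{eq:inclusion} is not surjective on components when $K$ and $I$ are singletons. Thus the comparison of operads in \cite[Theorem 4.14]{dhk} needs a further assumption, such as openness of $\rho$ onto its image, which is used tacitly in its proof. The main theorem needs no such assumption: instead of shrinking the little cubes, one can enlarge the ambient cube.

\begin{proof}[Proof of Lemma \ref{lem:replace} in general]
Choose $a\in G$ and $b\in H$ that map to $\frac12\id$. Each object $c$ of $\C$ has an endomorphism $s$, given on its cubes by $(0,a)$ and $(0,b)$. Let $\tau_c$ be the mapping telescope of
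\[\C(-,c)\xrightarrow{s}\C(-,c)\xrightarrow{s}\cdots.\]
This is a cofibrant presheaf, and $\pair{\tau_c}T$ is the telescope of $s$ acting on $T(c)$.

We first check that the maps \eqref{eq:two} become weak equivalences under $\pair{\tau_c}-$. After composition with $\ev$, each is an inclusion of the form \eqref{eq:inclusion} or a product of two such. Telescopes commute with finite products up to weak equivalence, so it suffices to treat \eqref{eq:inclusion}, on which $s$ acts by $(v,g)\mapsto(v/2,ag)$. Reparametrize the $p$th term of the telescope by $(v,g)\mapsto(2^pv,a^{-p}g)$. The ambient cube becomes $2^p\Box^m$, the maps $s$ become inclusions, and every compact subset of either union lies in a finite stage. Up to weak equivalence, the map of telescopes is therefore the inclusion into $\Conf_K(I\times\R^m)\times G^K$ of the tuples whose skew cubes are disjoint. The homotopy $v_k\mapsto e^tv_k$ preserves disjointness, since $e^{-t}\Box^m\subseteq\Box^m$, and it carries any compact set into this subspace for large $t$. So the inclusion is a weak equivalence.

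Next we replace $W$ by a presheaf built from the $\tau_c$. Call a presheaf \emph{stable} if $s$ acts by a weak equivalence on each of its values. Every $\op C_U^G\boxtimes\op C_V^H$ is stable, since $\ev$ carries the action of $s$ to right multiplication by $a$ and $b$. Hence $W$ is stable. So is $\tau_c$, because the previous paragraph, applied to the first map of \eqref{eq:two}, gives a weak equivalence from $\tau_c$ to a telescope of such presheaves.

Apply the small object argument to the objectwise closed inclusions $S^{q-1}\times\tau_c\to D^q\times\tau_c$. This produces a map $W'\to W$ such that $W'$ is built from cells $D^q\times\tau_c$ and each $\Map(\tau_c,W')\to\Map(\tau_c,W)$ is a trivial fibration. The presheaf $W'$ is cofibrant, and it is stable by the gluing lemma. For a stable presheaf $S$, the space $\Map(\tau_c,S)$ is the homotopy limit of a tower of weak equivalences $S(c)\leftarrow S(c)\leftarrow\cdots$, so its projection to $S(c)$ is a weak equivalence. Therefore $W'\to W$ is a weak equivalence of cofibrant presheaves, and hence a homotopy equivalence.

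Finally, the cell induction of Lemma \ref{lem:flat}, with $\tau_c$ in place of $\C(-,c)$, shows that the maps \eqref{eq:two} become weak equivalences under $\pair{W'}-$. The same is then true under $\pair W-$.
\end{proof}

\end{document}
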